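\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An approximate exponential bound\\ for edge-ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{edge-ordered graph} is a graph together with a linear order on its edge set.
Fox and Li (2020) asked whether every such graph $H^<$ on $n$ vertices has a Ramsey host on $2^{O(n)}$ vertices.
We prove an approximate version for any number of colors.
For fixed $q$ and large $n$, there is an edge-ordered graph on at most $q^{700qn}$ vertices whose every $q$-coloring contains a monochromatic order-preserving copy of $H^<$ with only $o(n^2)$ edges missing.
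The order of the exponent in $n$ is optimal, and random hosts cannot attain it, as they need $n^{(1-o(1))n}$ vertices even for one color.
The proof uses a transference lemma that also gives an exact result: the $q$-color induced Ramsey number of every $h$-uniform hypergraph on $n$ vertices is at most $R_h(n;q)^{15h^2}$, where $R_h(n;q)$ is the classical Ramsey number.
\end{abstract}

\section{Introduction}

For integers $n\geq h\geq2$ and $q\geq2$, let $R_h(n;q)$ be the least $N$ such that every $q$-coloring of the $h$-subsets of an $N$-set has a monochromatic $n$-set.
For graphs this number is exponential in $n$, and the argument of Erd\H{o}s and Szekeres~\cite{ES} gives $R_2(n;q)\leq q^{qn}$.

We consider the analogous problem for graphs with linearly ordered edges.
A \emph{copy} of an edge-ordered graph $H^<$ in an edge-ordered graph $G^<$ is a subgraph that is isomorphic to $H^<$ by a map respecting the edge orders.
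The \emph{edge-ordered Ramsey number} $R_{\mathrm{edge}}(H^<;q)$ is the least number of vertices of a host $G^<$ whose every $q$-coloring has a monochromatic copy of $H^<$.
These numbers were introduced and shown to be finite by Balko and Vizer~\cite{BV}.
For $H^<$ on $n$ vertices and fixed $q$, Fox and Li~\cite{FL} proved that
\[
 R_{\mathrm{edge}}(H^<;q)\leq 2^{O(n^{2q-2}(\log n)^q)}.
\]
Balko and Gli\v{s}i\'c~\cite{BG} recently used hypergraph containers to treat all uniformities, and for graphs they obtained the bound $2^{O(n^4\log n)}$.
The known lower bounds are only exponential.
Fox and Li asked whether exponential growth is the truth for all edge orders of $K_n$, and this is one of the main open problems of the area; see~\cite[Section~4]{survey}.

There is a basic obstacle to an exponential upper bound.
The hosts in~\cite{BG,FL} are random, but $K_n$ has $2^{\Theta(n^2\log n)}$ edge orders, while a host on $2^{O(n)}$ vertices contains only $2^{O(n^2)}$ of them.
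An exponential host therefore has to be built from $H^<$.
On the other hand, if the host reveals which edge of $H^<$ each of its edges is meant to represent, then the coloring can use this information to destroy the intended copies.

This obstacle does not arise for the \emph{induced Ramsey number} $R_{\mathrm{ind}}(F;q)$ of an $h$-uniform hypergraph $F$, which is the least number of vertices of an $h$-uniform hypergraph whose every $q$-coloring has a monochromatic induced copy of $F$.
For graphs on $n$ vertices, Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM} used a random host to prove $R_{\mathrm{ind}}(F;q)\leq q^{O(qn)}$, and shorter proofs of exponential bounds followed~\cite{Ax,DS,Nen}.
For hypergraphs, Conlon, Dellamonica, La Fleur, R\"odl, and Schacht~\cite{CDLRS} bounded $R_{\mathrm{ind}}(F;q)$ by a power of the ordinary Ramsey number of $F$, with an exponent that grows polynomially with the size of $F$.

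\section{Our results}

Our main result answers an approximate version of the question of Fox and Li.
A \emph{$k$-approximate copy} of $H^<$ is a copy of an edge-ordered graph obtained from $H^<$ by deleting at most $k$ edges.
The remaining edges have to appear in exactly the prescribed order.

\begin{theorem}\label{thm-main}
For every integer $q\geq2$, there is $n_0$ such that the following holds.
For every edge-ordered graph $H^<$ on $n\geq n_0$ vertices, there is an edge-ordered graph $G^<$ on at most
\[
 q^{700qn}
\]
vertices such that every $q$-coloring of the edges of $G^<$ contains a monochromatic $k$-approximate copy of $H^<$ with $k=\lfloor n^2/(\log n)^{1/7}\rfloor$.
\end{theorem}

The bound has the form of the Erd\H{o}s--Szekeres bound, and the constant in the exponent stays fixed while the proportion of missing pairs tends to zero.
We stress that Theorem~\ref{thm-main} does not bound $R_{\mathrm{edge}}(H^<;q)$ itself, and we do not settle the exact question.

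For complete $H^<$, the theorem is sharp up to a factor depending only on $q$ in the exponent.
To see this, let $m=\binom n2$.
In a host on $N$ vertices, there are at most $N^n\binom mk=N^n2^{o(n^2)}$ ways to place the vertices of $H^<$ and to choose $k$ edges to omit.
Under a random coloring, each choice is monochromatic with probability at most $q^{1-(m-k)}$, so $N\geq q^{(1/2-o(1))n}$ is necessary.

The same count shows that the obstacle described above is fully present in the approximate problem.
If the order of the host or the order of $H^<$ is uniformly random, then each choice preserves the order with probability at most $1/(m-k)!=n^{-(1-o(1))n^2}$.
So a random host, or any host that serves most orders of $K_n$, needs $n^{(1-o(1))n}$ vertices even if there is only one color.

Our tools also show that the largest induced Ramsey number of an $n$-vertex hypergraph is polynomially equivalent to the classical Ramsey number, in every uniformity.

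\begin{theorem}\label{thm-induced}
For all integers $n\geq h\geq2$ and $q\geq2$, every $h$-uniform hypergraph $F$ on $n$ vertices satisfies
\[
 R_{\mathrm{ind}}(F;q)\leq R_h(n;q)^{15h^2}.
\]
\end{theorem}

The exponent depends on neither $n$ nor $q$, and $R_{\mathrm{ind}}(F;q)=R_h(n;q)$ for complete $F$.
The case $h=2$ implies the theorem of Arag\~ao et al.~\cite{ACDFM}.

Both proofs start with a random structure made of independent pieces, in which the coloring of each piece may depend only on that piece.
A transference lemma shows that a Ramsey property against such \emph{local} colorings gives a Ramsey property against all colorings, at a polynomial cost.
The lemma is in the spirit of dense model theorems~\cite{CG,TTV}, and its sampling step resembles Newman's argument in communication complexity~\cite{New}.

For Theorem~\ref{thm-main}, one piece labels the edges from a vertex to a whole set of earlier vertices.
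The labels are words, and each digit of a label assigns its own role in $H^<$ to the edge.
An energy increment over a sequence of scales, as in the strong regularity lemma~\cite{AFKS}, shows that a local coloring is nearly insensitive to a typical digit.
We then run the Erd\H{o}s--Szekeres argument with blocks of vertices, passing to nested intervals of labels as Fox and Li~\cite{FL} do.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.
The logarithms $\ln$ and $\log$ have bases $e$ and $2$.
For $z\in[Q]^I$ and $S\subseteq I$, the restriction of $z$ to $S$ is $z_S$.

Besides Hoeffding's inequality, we use two standard facts; see~\cite{BLM}.
First, if each of $Y_1,\dots,Y_L$ is an average of $J$ independent random variables with values in $[0,1]$, then
\begin{equation}\label{eq-max}
 \E\max_i|Y_i-\E Y_i|\leq\sqrt{\ln(2L)/(2J)}.
\end{equation}
Second, if $\tau_1,\dots,\tau_J$ are independent and a random variable $P$ takes at most $L$ values, then the mutual informations $I(P;\tau_j)$ sum to at most $\ln L$.
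By Pinsker's inequality, the total variation distance between the law of $(P,\tau_j)$ and the product of its marginals is then, on average over $j$, at most
\begin{equation}\label{eq-pinsker}
 \sqrt{\ln L/(2J)}.
\end{equation}

We now state the transference lemma.
One should think of $\beta_e$ as a random piece of the host, of $\mathcal C$ as the set of colorings of a piece, and of $\mathcal E$ as the event that the desired copy appears.

\begin{lemma}\label{lem-transfer}
Let $E$ be a nonempty family of $h$-subsets of a finite set $I$.
For $e\in E$, let $e\subseteq S_e\subseteq I$, and assume that $e\not\subseteq S_{e'}$ for all distinct $e,e'\in E$.
Let $\mathcal B$ be a finite probability space, let $\mathcal C$ be a finite nonempty set, and let $\Sigma=\mathcal B\times\mathcal C$ and $\mathcal E\subseteq\Sigma^E$.
Suppose that, for independent random elements $\beta_e\in\mathcal B$ and for all maps $\chi_e\colon\mathcal B\to\mathcal C$,
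\begin{equation}\label{eq-local}
 \Pr\big[(\beta_e,\chi_e(\beta_e))_{e\in E}\in\mathcal E\big]\geq1/2.
\end{equation}
Let $Q=\lceil2^{12}|E|^5\ln^2(2|\Sigma|)\rceil$.
Then there are maps $\varphi_e\colon[Q]^e\to\mathcal B$ such that, for all maps $\psi_e\colon[Q]^{S_e}\to\mathcal C$, some $z\in[Q]^I$ satisfies
$(\varphi_e(z_e),\psi_e(z_{S_e}))_{e\in E}\in\mathcal E$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(8|E|)$ and $J=\lceil\ln(2|\Sigma|)/(2\varepsilon^2)\rceil$, so that $\varepsilon^2Q\geq J|E|\ln(2|\Sigma|)$.
Given $e\in E$ and maps $\sigma_{e'}\colon[Q]^{e\cap S_{e'}}\to\Sigma$ for all $e'\neq e$, define $T\colon[Q]^e\times\Sigma\to\{0,1\}$ as follows.
We let $T(z,\sigma)=1$ if the vector with entry $\sigma$ at $e$ and entry $\sigma_{e'}(z_{e\cap S_{e'}})$ at each $e'\neq e$ belongs to $\mathcal E$.
We call $T$ a \emph{test} for $e$.
Since $|e\cap S_{e'}|\leq h-1$, there are at most $|\Sigma|^{|E|Q^{h-1}}$ tests for $e$.

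Choose all values of the maps $\varphi_e$ independently at random from $\mathcal B$.
For a function $T\colon[Q]^e\times\Sigma\to[0,1]$, put
\[
 \gap(T)=\E_{z,\beta}\min_{c\in\mathcal C}T(z,(\beta,c))-\E_z\min_{c\in\mathcal C}T(z,(\varphi_e(z),c)),
\]
where $z\in[Q]^e$ is uniform and $\beta\in\mathcal B$ is independent of $z$.
For fixed $T$, Hoeffding's inequality gives $\Pr[\gap(T)>\varepsilon]\leq\exp(-2\varepsilon^2Q^h)$.
The number of pairs consisting of $e$ and an average of $J$ tests for $e$ is at most
\[
 |E|\cdot|\Sigma|^{J|E|Q^{h-1}}\leq\exp(\varepsilon^2Q^h).
\]
So we can fix the maps $\varphi_e$ in such a way that all these averages have gap at most $\varepsilon$.
If $T$ is any convex combination of tests for $e$, then sampling $J$ of them and using~\eqref{eq-max} gives an average $T'$ with $\E_z\max_\sigma|T(z,\sigma)-T'(z,\sigma)|\leq\varepsilon$.
Hence $\gap(T)\leq3\varepsilon$.

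Now let the maps $\psi_e$ be given.
Take a uniform $z\in[Q]^I$ and elements $\beta_e\in\mathcal B$, all independent, and consider the random vector $(\varphi_e(z_e),\psi_e(z_{S_e}))_{e\in E}$.
One at a time, we replace its entries by entries of the form $(\beta_e,\chi_e(z_{S_e},\beta_e))$.
Throughout, the entry at $e'$ depends only on $z_{S_{e'}}$ and $\beta_{e'}$.

To replace the entry at $e$, condition on $z_{S_e\setminus e}$.
For each value of $z_{I\setminus S_e}$ and of $(\beta_{e'})_{e'\neq e}$, the other entries define a test for $e$.
Let $T$ be the expectation of this test.
Thus $T(z_e,\sigma)$ is the probability of $\mathcal E$, given $z_{S_e}$, if we put $\sigma$ at $e$.
Let $\chi_e(z_{S_e},\beta)$ be an element $c$ that minimizes $T(z_e,(\beta,c))$.
After the replacement, the conditional probability of $\mathcal E$ equals the first term of $\gap(T)$.
Before it, this probability was at least the second term.
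So the probability of $\mathcal E$ increases by at most $3\varepsilon$.

When all entries are replaced, the probability of $\mathcal E$ is at least $1/2$, by~\eqref{eq-local} applied for each fixed $z$.
The initial probability was therefore at least $1/2-3\varepsilon|E|>0$.
\end{proof}

We verify~\eqref{eq-local} with the next lemma.
Let a set be partitioned into $L$ classes of size $k$, and let each element $y$ carry a random variable $\omega_y$, all of these being independent.
A \emph{transversal} is a set with exactly one element in each class.
A \emph{$p$-plan} is a set with at most one element in each class, together with an event for each of its elements $y$ that is determined by $\omega_y$ and has probability at least $p$.
The plan \emph{succeeds} if all its events occur.

\begin{lemma}\label{lem-plans}
If every transversal contains a member of a given family of $p$-plans, then some member of the family succeeds with probability at least $1-Le^{-pk}$.
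\end{lemma}

\begin{proof}
Independently choose a uniform representative in each class.
Let $p_j$ be the probability that there is a plan whose events in the first $j$ classes occur and whose other elements are representatives.
Then $p_0=1$, and it suffices to show $p_j\geq p_{j-1}-e^{-pk}$.

Condition on the variables $\omega_y$ in the first $j-1$ classes and on the representatives of the classes after the $j$th.
Consider the plans that meet the requirements in all these classes.
If one of them avoids the $j$th class, then both conditional probabilities equal $1$.
Otherwise, let $\alpha$ be the proportion of the $j$th class that these plans cover.
The conditional probability for $p_{j-1}$ is $\alpha$.
The one for $p_j$ is at least $1-e^{-\alpha pk}$, which is at least $\alpha(1-e^{-pk})$ by concavity.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We fix $q$ and assume that $n$ is large.
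Implicit constants may depend on $q$.
Set
\begin{gather*}
 r=\lceil(\log n)^{1/7}\rceil,\qquad K=\lceil(\log n)^{9/10}\rceil,\qquad D=qr,\\
 \lambda=1/(8q),\qquad \eta=K^{-1/2},\qquad \delta=65q^3\eta.
\end{gather*}
Let $b$ be the least multiple of $4^{K-1}$ with $rb\geq n$, and let $s_t=b/4^{K-t}$ for $t\in[K]$.
Since $4^K$ and $K^D$ are $n^{o(1)}$, we have $rb=(1+o(1))n$ and $s_1=n^{1-o(1)}$.
We call a quantity \emph{small} if it is at most $2^{n^{o(1)}}$.
Every small quantity is less than $2^{s_1}$.

After adding vertices and edges, we may assume that $H^<$ is complete and has the vertex set $V=[r]\times\mathbb Z_b$.
For $u\in V$ and an integer $i$, we obtain $u+i$ by adding $i$ to the second coordinate.
Let $m=\binom{rb}{2}$, let $\rk(u,v)\in\{0,\dots,m-1\}$ be the position of the edge $uv$ in the order, and put $\rk(v,v)=0$.

\paragraph{Encodings.}
Our labels are words over the alphabet $A_0=\{0,\dots,2m-1\}$, compared lexicographically.
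For $d\in[D]$, let $A_d=A_{d-1}^K$ be the set of words of length $K^d$.
We define sets $\mathcal F_d$ whose elements encode positions by words from $A_d$.
Let $\mathcal F_0=A_0$, where $f\in\mathcal F_0$ acts by $f(\ell)=(f+\ell)\bmod 2m$.
Let $\mathcal F_d=[K]\times A_{d-1}^K\times\mathcal F_{d-1}$, where $f=(t,a,f')$ acts by
\begin{equation}\label{eq-encoding}
 f(\ell)=a_1\cdots a_{t-1}\,f'(\ell)\,a_{t+1}\cdots a_K.
\end{equation}
By induction, $f(\ell)$ is uniform in $A_d$ if $\ell$ is fixed and $f\in\mathcal F_d$ is uniform.

For $d\in[D]$, a \emph{type} is an element $\tau=(u,v,f)$ of $\mathcal T_d=V\times V\times\mathcal F_{d-1}$.
It assigns to each integer $i$ the \emph{digit}
\[
 \dig(\tau,i)=f(\rk(u+i,v))\in A_{d-1}.
\]
For fixed $i$ and uniform $\tau$, this digit is uniform.
Note that $|\mathcal T_d|^K$ is small.

\paragraph{Tables.}
Let $Z=\prod_{t=1}^K([n^2]\times[s_t])$.
We write its elements as $x=(j_1,i_1,\dots,j_K,i_K)$, and we call each initial segment $(j_1,i_1,\dots,j_t)$ a \emph{fork}.
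For fixed $d$, a \emph{table} is a map $\theta$ from the set of all forks to $\mathcal T_d$, and $\Theta$ is the set of tables.
The \emph{history} of $(x,\theta)\in Z\times\Theta$ is
\[
 (j_1,\tau_1,i_1,\dots,j_K,\tau_K,i_K),\qquad\text{where }\tau_t=\theta(j_1,i_1,\dots,j_t).
\]
If $(x,\theta)$ is uniform, then the entries of its history are independent and uniform.
The pairs whose history starts with a given sequence $\nu$ form a product set $Z_\nu\times\Theta_\nu$.

A \emph{site of level $t$} is an initial segment $\mu$ of a history that ends with $j_t$.
The set $Z_\mu$ splits according to $i_t$ into sets $Z_{\mu,1},\dots,Z_{\mu,s_t}$ of equal size, and $\Theta_\mu$ splits according to $\tau_t$ into sets $\Theta_{\mu,\tau}$.
A \emph{block} at $\mu$ is a tuple $\mathbf x=(x_1,\dots,x_{s_t})$ with $x_i\in Z_{\mu,i}$.
A \emph{box} at $\mu$ is a set of blocks $S_1\times\dots\times S_{s_t}$ with $|S_i|\geq|Z_{\mu,i}|/(4q)$ for all $i$.

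Given $\chi\colon Z\times\Theta\to[q]$, we define the \emph{loss} $\Delta(\mu,c,\mathbf x,\tau)$ for a color $c$ as follows.
It is the least $L$ such that at least $\lambda^{4s_t}|\Theta_{\mu,\tau}|$ tables $\theta\in\Theta_{\mu,\tau}$ satisfy $\chi(x_i,\theta)=c$ for all but at most $L$ indices $i$.
The next lemma provides blocks that have a low loss for most types at once.

\begin{lemma}\label{lem-blocks}
For every $d\in[D]$ and every $\chi\colon Z\times\Theta\to[q]$, we can assign a color $c_\mu$ and a box $S_\mu$ to each site $\mu$ so that
\[
 \E\big[\Delta(\mu,c_\mu,\mathbf x,\tau)/s_t\big]\leq\delta,
\]
where we choose uniformly, one after another, $t\in[K]$, a site $\mu$ of level $t$, a block $\mathbf x\in S_\mu$, and a type $\tau\in\mathcal T_d$.
\end{lemma}

\begin{proof}
For nonempty $P\subseteq\Theta$ and $x\in Z$, let $\pi_P(x)\in\mathbb R^q$ be the distribution of $\chi(x,\theta)$ for uniform $\theta\in P$.
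We use the Euclidean norm on $\mathbb R^q$.

For each initial segment $\nu$ of length $3t$, where $0\leq t\leq K$, we construct a partition $\mathcal P_\nu$ of $\Theta_\nu$.
For $t=0$ it has one part.
Let $\nu'=(\nu,j,\tau,i)$ have length $3t$, and let $P\in\mathcal P_\nu$.
Call a set $Y\subseteq P\cap\Theta_{\nu'}$ \emph{deviant} for $\nu'$ if $|Y|\geq\lambda^{4s_t}|\Theta_{\nu'}|$ and
\begin{equation}\label{eq-deviant}
 \E_{x\in Z_{\nu'}}\|\pi_Y(x)-\pi_P(x)\|^2
 +\big\|\E_{x\in Z_{\nu'}}\pi_Y(x)-\E_{x\in Z_\nu}\pi_P(x)\big\|^2>\eta.
\end{equation}
Split each set $P\cap\Theta_{\nu'}$ into a maximal family of disjoint deviant sets and a remainder.
The nonempty sets obtained in this way form $\mathcal P_{\nu'}$.
By maximality, no remainder has a deviant subset.
By induction, $|\mathcal P_{\nu'}|\leq|\mathcal P_\nu|+\lambda^{-4s_t}\leq2\lambda^{-4s_t}$.
In particular,
\begin{equation}\label{eq-parts}
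 |\mathcal P_\nu|\leq2\lambda^{-s_t}\quad\text{if $\nu$ has length }3(t-1).
\end{equation}

For uniform $(x,\theta)$, let $\nu_t$ consist of the first $3t$ entries of the history, and let $P_t$ be the part of $\mathcal P_{\nu_t}$ that contains $\theta$.
The vectors $\pi_{P_t}(x)$ and $\E_{x'\in Z_{\nu_t}}\pi_{P_t}(x')$ are the conditional distributions of $\chi(x,\theta)$ given $(x,\nu_t,P_t)$ and given $(\nu_t,P_t)$, respectively.
They form two martingales in the unit ball, so their expected squared increments sum to at most $2$.
Given $\nu_t=\nu'$ and $P_t=Y$, the expected sum of the two squared increments at time $t$ is the left-hand side of~\eqref{eq-deviant}.
Therefore
\begin{equation}\label{eq-energy}
 \frac1K\sum_{t=1}^K\Pr[P_t\text{ is deviant for }\nu_t]\leq\frac{2}{\eta K}=2\eta.
\end{equation}

Now choose $t$ and $\mu=(\nu,j)$ as in the statement, and write $s=s_t$.
Choose a uniform $\theta\in\Theta_\nu$, and let $P$ be its part in $\mathcal P_\nu$.
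For the moment, let $\tau$ be the type with $\theta\in\Theta_{\mu,\tau}$.
Let $c$ be the index of a largest coordinate of $\E_{x\in Z_\nu}\pi_P(x)$.
Put
\[
 S_i=\{x\in Z_{\mu,i}:\pi_P(x)_c\geq1/(2q)\}
\]
if this set has density at least $1/(4q)$ in $Z_{\mu,i}$, and put $S_i=Z_{\mu,i}$ otherwise.
The color $c$ and the box $S=\prod_iS_i$ depend only on $\mu$ and $P$.

Let $P'=P\cap\Theta_{\mu,\tau}$.
Call an index $i\in[s]$ \emph{bad} for a table in $P'$ if this table lies in a deviant part of $\mathcal P_{(\mu,\tau,i)}$.
Let $\rho s$ be the average number of bad indices over $P'$.
By~\eqref{eq-energy}, we have $\E\rho\leq2\eta$.
By~\eqref{eq-parts}, we have $|P'|\geq\lambda^{2s}|\Theta_{\mu,\tau}|$ except with probability at most $2\lambda^{s_1}$.
Fix $\mu$, $P$, and $\tau$ for which this inequality holds.
At least half of the tables in $P'$ have at most $2\rho s$ bad indices.
So there are sets $I\subseteq[s]$ and $Y\subseteq P'$ with $|I|\leq2\rho s$ and $|Y|\geq2^{-s-1}|P'|$ such that $I$ is the set of bad indices of every table in $Y$.

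Expose a uniform block $\mathbf x\in S$ one coordinate at a time.
If $i\notin I$ and $\pi_Y(x_i)_c\geq1/(4q)$, replace $Y$ by $\{\theta'\in Y:\chi(x_i,\theta')=c\}$.
Otherwise keep $Y$ and call $i$ \emph{lost}.
The density of $Y$ in $\Theta_{\mu,\tau}$ always stays at least
\[
 \lambda^{2s}2^{-s-1}(4q)^{-s}=\lambda^{3s}/2\geq\lambda^{4s}.
\]
Hence $\Delta(\mu,c,\mathbf x,\tau)$ is at most the number of lost indices.

Let $i\notin I$.
The current set $Y$ lies in a remainder of $\mathcal P_{(\mu,\tau,i)}$ and is large enough to be deviant, so~\eqref{eq-deviant} fails for it.
This has two consequences.
First, the average of $\pi_P(x)_c$ over $Z_{\mu,i}$ is at least $1/q-2\sqrt\eta\geq3/(4q)$, so $S_i$ is given by the first case of its definition.
Second, by Markov's inequality, at most a $16q^2\eta$ fraction of $x\in Z_{\mu,i}$ satisfy $\|\pi_Y(x)-\pi_P(x)\|\geq1/(4q)$.
Thus $i$ is lost with probability at most $4q\cdot16q^2\eta$.
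Altogether,
\begin{equation}\label{eq-loss}
 \E[\Delta(\mu,c,\mathbf x,\tau)/s]\leq4\eta+64q^3\eta+2\lambda^{s_1}.
\end{equation}

It remains to make $\tau$ independent of $P$.
Given $\nu$, the values of $\theta$ at the $n^2$ forks corresponding to the choices of $j$ are independent and uniform.
By~\eqref{eq-pinsker} and~\eqref{eq-parts}, replacing $\tau$ by an independent uniform type changes the law of $(\mu,P,\tau)$ by $O(n^{-1/2})$ in total variation.
So it changes the left-hand side of~\eqref{eq-loss} by $O(n^{-1/2})$, and the result is at most $\delta$.
Finally, for each $\mu$, take the part $P$ that minimizes the conditional expectation, and let $c_\mu$ and $S_\mu$ be its color and box.
\end{proof}

\paragraph{The random structure.}
Let $M=(8q)^{3qrb}$ and let $X$ be a set of size $M^2$.
A random map $X\to Z$ sends a given set of size $|Z|^2$ onto $Z$ with probability at least $1/2$.
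So there is a family $\Xi$ of at most $|Z|^2\log|X|+2$ maps $X\to Z$ such that every subset of $X$ of size $|Z|^2$ is sent onto $Z$ by one of them.
Both $|Z|$ and $|\Xi|$ are small.

A \emph{channel} is a triple $(d,w,\xi)$, where $d\in[D]$, $w$ is a word of length at most $K^D$, and $\xi\in\Xi$.
The number of channels is small.
We obtain a random element $\beta=(d,w,\xi,\theta)$ of our probability space $\mathcal B$ by choosing a uniform channel and then a uniform table $\theta$ with values in $\mathcal T_d$.
This element gives each $x\in X$ the label
\[
 \beta(x)=w\,\dig(\tau_1,i_1)\cdots\dig(\tau_K,i_K),
\]
where the entries $\tau_t$ and $i_t$ come from the history of $(\xi(x),\theta)$.

Take disjoint copies $X_1,\dots,X_M$ of $X$, called \emph{parts}, and let $\mathcal C=[q]^X$.
A \emph{configuration} assigns an element of $\mathcal B\times\mathcal C$ to every pair $(k,y)$ with $y\in X_l$ and $k<l$.
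This element specifies the labels and the colors of the edges between $y$ and $X_k$.
A configuration is thus a labeled and colored complete $M$-partite graph.
Let $\mathcal E$ be the set of configurations that admit an injection of $V$ under which all but at most $n^2/r$ edges of $H^<$ go to edges of one color whose labels strictly increase in the order of $H^<$.

\begin{lemma}\label{lem-local}
For all maps $\chi_{k,y}\colon\mathcal B\to\mathcal C$ and independent random $\beta_{k,y}\in\mathcal B$, the configuration $(\beta_{k,y},\chi_{k,y}(\beta_{k,y}))_{k,y}$ lies in $\mathcal E$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Split each part into $M$ classes of size $M$, and let $\omega_y=(\beta_{k,y})_k$.
Let $p=\lambda^{5rb}\geq M^{-5/6}$, so that $M^2e^{-pM}\leq1/2$.
By Lemma~\ref{lem-plans}, it suffices to find in every transversal a $p$-plan whose success implies $\mathcal E$.
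Fix a transversal $U_D$.
It has $M$ vertices in each part.

We proceed in rounds $d=D,D-1,\dots,1$.
Round $d$ starts with a set $U_d$ and a word $w_d$, where $w_D$ is empty.
It fixes a pair $(t,a)\in[K]\times A_{d-1}^K$, a color, and $b/s_t$ blocks.
Each of these blocks consists of $s_t$ vertices of $U_d$ from one part, and different blocks lie in different parts.
The round ends with the word $w_{d-1}=w_da_1\cdots a_{t-1}$ and with a set $U_{d-1}\subseteq U_d$ that lies in parts after all these blocks.
All words $w_d$ have length less than $K^D$.

We write $f_d=(t,a,f_{d-1})$, where $(t,a)$ is the pair from round $d$.
Thus, at the start of round $d$, a choice of $f_d\in\mathcal F_d$ determines $f_{d+1},\dots,f_D$.
Each block $B$, chosen in round $d(B)$, will come with losses $\Delta_B(y,\tau)\geq0$ for vertices $y$ in later parts and $\tau\in\mathcal T_{d(B)}$.
Define
\[
 \gamma_d(y)=\frac1b\sum_B\E\,\Delta_B\big(y,(u,v,f_{d(B)-1})\big),
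 \qquad
 \Gamma_d=\frac1b\sum_x\gamma_d(x).
\]
The first sum is over the blocks with $d(B)>d$ and $y\in U_{d(B)-1}$, and the expectation is over uniform $(u,v,f_d)\in V\times V\times\mathcal F_d$.
The second sum is over the vertices of all blocks with $d(B)>d$.
We maintain
\begin{equation}\label{eq-invariant}
 |U_d|\geq\lambda^{(D-d)b}M^2
 \qquad\text{and}\qquad
 \gamma_d(y)+\frac{\Gamma_d}{8qD}\leq\alpha_d\quad\text{for all }y\in U_d,
\end{equation}
where $\alpha_D=0$ and $\alpha_{d-1}=(1+1/D)^2(\alpha_d+2\delta)$.
Note that $\alpha_0\leq15D\delta$.

\smallskip
\emph{One round.}
Assume~\eqref{eq-invariant} for some $d\geq1$, so that $|U_d|\geq M^{5/3}$.
Let $\kappa=2qb/s_1=n^{o(1)}$.
Call a part \emph{rich} if it has at least $|Z|^2$ vertices of $U_d$.
The other parts contain at most $M|Z|^2$ vertices of $U_d$ in total, and any $\kappa$ parts contain at most $\kappa M$.
So there are more than $\kappa$ rich parts, and the set $U^+$ of vertices of $U_d$ after the first $\kappa$ of them has size at least $|U_d|/2$.

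For each of these $\kappa$ parts $X_k$, choose $\xi_k\in\Xi$ and a map $\iota_k\colon Z\to U_d\cap X_k$ such that $\xi_k\circ\iota_k$ is the identity.
For every $y$ in a later part, we color $Z\times\Theta$ by
\begin{equation}\label{eq-coloring}
 (x,\theta)\longmapsto\chi_{k,y}(d,w_d,\xi_k,\theta)(\iota_k(x)).
\end{equation}
The round will use a single site $\mu$ and a single color $c$.
Its blocks have the form $B=(\iota_k(x_1),\dots,\iota_k(x_{s_t}))$, where $\mathbf x$ is a block at $\mu$.
We let $\Delta_B(y,\tau)$ be the loss $\Delta(\mu,c,\mathbf x,\tau)$ for the coloring~\eqref{eq-coloring}.

Choose a uniform $t\in[K]$ and a uniform site $\mu=(j_1,\tau_1,i_1,\dots,j_t)$.
Put $a_l=\dig(\tau_l,i_l)$ for $l<t$, and choose $a_t,\dots,a_K$ independently and uniformly.
Then $(t,a)$ is uniform.
Moreover, a uniform element of $Z_\mu$ is uniform in $Z$ and independent of $(t,a)$, because the digits $a_l$ are independent and uniform for any values of the entries $j_l$ and $i_l$.
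Let $\gamma^*$ and $\Gamma^*$ be defined like $\gamma_d$ and $\Gamma_d$, but with the first two coordinates of $f_d$ fixed to $(t,a)$.
Then $\E\gamma^*(y)=\gamma_d(y)$ and $\E\Gamma^*=\Gamma_d$.

Fix $y\in U^+$.
For each of the $\kappa$ parts, apply Lemma~\ref{lem-blocks} to the coloring~\eqref{eq-coloring}, and define the \emph{score} of the part as
\[
 \frac1{s_t}\,\E_{\mathbf x\in S_\mu}\bigg[\E_\tau\Delta(\mu,c_\mu,\mathbf x,\tau)+\frac1{8qD}\sum_{i=1}^{s_t}\gamma^*(\iota_k(x_i))\bigg].
\]
Since $S_\mu$ is a box, the second term contributes at most $\frac{4q}{8qD}\E_{x\in Z_\mu}\gamma^*(\iota_k(x))$.
By Lemma~\ref{lem-blocks}, the independence noted above, and~\eqref{eq-invariant}, the expected score is at most $\delta+\alpha_d/(2D)$.

At least $\kappa/2$ parts have score at most twice the average score.
Among them, at least $b/s_1\geq b/s_t$ have the same color $c=c_\mu$.
Select $b/s_t$ such parts, and choose independently a uniform block from the box of each.
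Let $\Pi(y)$ be the value that $\gamma_{d-1}(y)+\Gamma_{d-1}/(8qD)$ takes if we adopt these choices and put $y$ into $U_{d-1}$.
Its expectation over the blocks is $\gamma^*(y)+\Gamma^*/(8qD)$ plus the average score of the selected parts.
Hence
\[
 \E\,\Pi(y)\leq\alpha_d+2\delta+\frac{\alpha_d}{D}\leq\frac{\alpha_{d-1}}{1+1/D}.
\]
By Markov's inequality, $\Pi(y)\leq\alpha_{d-1}$ with probability at least $1/(D+1)$.

This experiment depends on $y$.
Consider instead the experiment that chooses $t$, $\mu$, and $a$ as before, and then chooses uniformly a color, a set of $b/s_t$ of the $\kappa$ parts, and a block at $\mu$ for each of them.
The probability of every outcome is now at least $q^{-1}2^{-\kappa}(4q)^{-b}$ times its probability in the experiment for $y$.
So, for some outcome, the set $U_{d-1}=\{y\in U^+:\Pi(y)\leq\alpha_{d-1}\}$ has size at least
\[
 \frac{|U_d|}{2(D+1)q2^\kappa(4q)^b}\geq\lambda^b|U_d|.
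\]
We fix this outcome, and~\eqref{eq-invariant} holds for $d-1$.

Let $B\subseteq X_k$ be a block of this round, let $y$ lie in a later part, and let $\tau=(u,v,f)\in\mathcal T_d$.
Since the number of channels and $|\Theta|/|\Theta_{\mu,\tau}|=|\mathcal T_d|^t$ are small, the definition of the loss gives the following.
\begin{itemize}
\item[$(*)$] With probability at least $\lambda^{5|B|}$ over $\beta_{k,y}$, for each $i$ the edge from $y$ to the $i$th vertex of $B$ has a label starting with $w_{d-1}f(\rk(u+i,v))$, and all but at most $\Delta_B(y,\tau)$ of these edges have the color of the round.
\end{itemize}

\emph{The plan.}
After the last round, $U_0$ is nonempty, so~\eqref{eq-invariant} gives $\Gamma_0\leq120qD^2\delta$.
Among the $D=qr$ rounds, some $r$ have the same color $c$.
We keep only the blocks of these rounds.
List the vertices of the $g$th kept round, block after block, as $y_{g,1},\dots,y_{g,b}$.
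Choose $\zeta_1,\dots,\zeta_r\in\mathbb Z_b$ and $f_0\in\{0,\dots,m-1\}$ independently and uniformly, and let $y_{g,i}$ represent the vertex $(g,\zeta_g+i)$ of $H^<$.
Write $v_y$ for the vertex represented by $y$.
For every kept block $B$, there is $u_B\in V$ such that the $i$th vertex of $B$ represents $u_B+i$.

Consider the pairs $(B,y)$, where $B$ is a kept block and $y$ belongs to a later kept round, and put $\tau_{B,y}=(u_B,v_y,f_{d(B)-1})$.
The triple $(u_B,v_y,f_0)$ is uniform on a subset of $V\times V\times\mathcal F_0$ of density $1/(2r^2)$.
Therefore
\[
 \E\sum_{(B,y)}\Delta_B(y,\tau_{B,y})\leq2r^2b^2\Gamma_0=O(n^2r^2\eta)=o(n^2/r),
\]
where we used $3/7<9/20$.
Fix $\zeta_1,\dots,\zeta_r$ and $f_0$ for which the sum is at most its expectation.

Our plan consists of the $rb$ kept vertices.
The event of $y$ is that the event in $(*)$ occurs with $\tau=\tau_{B,y}$ for all pairs $(B,y)$.
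As the blocks lie in distinct parts, it has probability at least $\lambda^{5rb}=p$.

Suppose that the plan succeeds.
By~\eqref{eq-encoding}, the word $w_df_d(\ell)$ starts with $w_{d-1}f_{d-1}(\ell)$, and so it starts with $w_0f_0(\ell)$.
Also, $f_0(\ell)=f_0+\ell$ for all $\ell<m$.
Hence the labels of the edges between different kept rounds strictly increase in the order of $H^<$.
All but $o(n^2/r)$ of these edges have color $c$.
The number of pairs inside the rounds is $r\binom b2\leq(1/2+o(1))n^2/r$.
So the configuration lies in $\mathcal E$.
\end{proof}

It remains to pass from local colorings to arbitrary ones.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $I$ be the disjoint union of $[M]$ and $X_1,\dots,X_M$.
Let $E$ consist of the sets $e=\{k,y\}$ with $y\in X_l$ and $k<l$, and put $S_e=\{k,l,y\}\cup X_k$.
Suppose that $e\subseteq S_{e'}$, where $e'=\{k',y'\}$ and $y'\in X_{l'}$.
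Then $k\in\{k',l'\}$, so $l>k\geq k'$ and $y\notin X_{k'}$.
Thus $y=y'$ and $l'=l>k$, which gives $k=k'$ and $e=e'$.
Together with Lemma~\ref{lem-local}, this verifies the assumptions of Lemma~\ref{lem-transfer}, and we obtain maps $\varphi_e$.
As $|E|\leq M^4$ and $\ln(2|\mathcal B||\mathcal C|)\leq M^3$, we have $Q\leq M^{27}$.

The host $G^<$ has the vertex set $(X_1\cup\dots\cup X_M)\times[Q]^2$.
For $x\in X_k$ and $y\in X_l$ with $k<l$, we join $(x,i,j)$ to $(y,i',j')$ by an edge with the label $\beta(x)$, where $\beta$ is the value of $\varphi_{\{k,y\}}$ at $z_k=i$ and $z_y=j'$.
We order the edges by their labels and break ties arbitrarily.
The number of vertices is
\[
 M^3Q^2\leq M^{57}=(8q)^{171qrb}\leq q^{684qrb}\leq q^{700qn}.
\]

Consider any $q$-coloring of $G^<$.
Each $z\in[Q]^I$ selects the vertex $(x,z_k,z_x)$ for every $k\in[M]$ and $x\in X_k$.
For $e=\{k,y\}$, look at the edges from the vertex selected for $y$ to the vertices selected for $X_k$.
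Their labels are given by $\varphi_e(z_e)$, and their colors form an element of $\mathcal C$ that depends only on $z_{S_e}$.
By Lemma~\ref{lem-transfer}, some $z$ selects a configuration from $\mathcal E$.
It contains a monochromatic copy of $H^<$ with at most $n^2/r\leq n^2/(\log n)^{1/7}$ edges deleted.
\end{proof}

\paragraph{Remark.}
The proof loses edges in two places: inside the rounds, and at the lost indices in Lemma~\ref{lem-blocks}.
An exact answer to the question of Fox and Li by this approach would have to recover both kinds, and we do not know how to do so.

\section{Proof of Theorem~\ref{thm-induced}}

The case $n=h$ is trivial, so let $n>h$ and $R=R_h(n;q)\geq3$.
A random $2$-coloring shows that $\binom Rn2^{1-\binom nh}\geq1$.
This gives $R^n\geq2^{\binom nh}$, and so $R^h\geq2^{\binom{n-1}{h-1}}$.
Also $q<R^h$, since otherwise all $h$-subsets of an $R$-set could get different colors.

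Let $I$ be a linearly ordered set that is split into $R$ classes of size $R^{h+1}$.
Let $E=\binom Ih$ and $S_e=e$.
Let $\mathcal B=\{0,1\}$ with the uniform distribution, and let $\mathcal C=[q]$.
An element of $(\mathcal B\times\mathcal C)^E$ describes a colored hypergraph on $I$, whose hyperedges are the sets $e$ with $\beta_e=1$.
Let $\mathcal E$ be the event that it contains a monochromatic induced copy of $F$.

Fix maps $\chi_e\colon\mathcal B\to\mathcal C$, and let $\omega_y=(\beta_e)_{\max e=y}$.
Every transversal has $R$ elements, so it contains an $n$-set $W$ that is monochromatic in the coloring $e\mapsto\chi_e(1)$.
Place a copy of $F$ on $W$.
For $y\in W$, consider the event that each $h$-set $e\subseteq W$ with $\max e=y$ has $\beta_e=1$ exactly if it is a hyperedge of this copy.
This event has probability at least $2^{-\binom{n-1}{h-1}}\geq R^{-h}$.
We obtain an $R^{-h}$-plan whose success implies $\mathcal E$.
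By Lemma~\ref{lem-plans}, the probability of $\mathcal E$ is at least $1-Re^{-R}\geq1/2$.

Lemma~\ref{lem-transfer} now gives maps $\varphi_e$ with $Q\leq2^{13}R^{5h(h+2)+2h}$.
Define a hypergraph on $I\times[Q]$ whose hyperedges are the sets $\{(i,z_i):i\in e\}$ with $e\in E$ and $\varphi_e(z_e)=1$.
Any $q$-coloring of its hyperedges, extended arbitrarily to the other $h$-sets, defines maps $\psi_e$.
So, for some $z$, the vertices $(i,z_i)$ with $i\in I$ span a monochromatic induced copy of $F$.
The host has
\[
 R^{h+2}Q\leq R^{5h^2+13h+11}\leq R^{15h^2}
\]
vertices, as required.\qed

\begin{thebibliography}{99}
\small

\bibitem{AFKS}
N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy.
Efficient testing of large graphs.
\emph{Combinatorica} 20 (2000), 451--476.

\bibitem{ACDFM}
L.~Arag\~ao, M.~Campos, G.~Dahia, R.~Filipe, and J.~P. Marciano.
An exponential upper bound for induced Ramsey numbers.
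arXiv:2509.22629, 2025.

\bibitem{Ax}
M.~Axenovich.
Strong and weak induced Ramsey numbers.
arXiv:2612.43004, 2026.

\bibitem{survey}
M.~Balko.
A survey on ordered Ramsey numbers.
arXiv:2502.02155, 2025.

\bibitem{BG}
M.~Balko and J.~Gli\v{s}i\'c.
On edge-ordered Ramsey numbers of hypergraphs.
arXiv:2610.39653, 2026.

\bibitem{BV}
M.~Balko and M.~Vizer.
Edge-ordered Ramsey numbers.
\emph{European J. Combin.} 87 (2020), 103100.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{CDLRS}
D.~Conlon, D.~Dellamonica, S.~La Fleur, V.~R\"odl, and M.~Schacht.
A note on induced Ramsey numbers.
In \emph{A Journey Through Discrete Mathematics}, Springer, 2017, 357--366.

\bibitem{CG}
D.~Conlon and W.~T. Gowers.
Combinatorial theorems in sparse random sets.
\emph{Ann. of Math.} 184 (2016), 367--454.

\bibitem{DS}
N.~Dragani\'c and B.~Sudakov.
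Ramsey numbers of sparse graphs: the power of many cliques.
arXiv:2612.02430, 2026.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FL}
J.~Fox and R.~Li.
On edge-ordered Ramsey numbers.
\emph{Random Structures Algorithms} 57 (2020), 1174--1204.

\bibitem{Nen}
R.~Nenadov.
Erd\H{o}s--Szekeres bound for induced Ramsey numbers.
arXiv:2611.36811, 2026.

\bibitem{New}
I.~Newman.
Private vs.\ common random bits in communication complexity.
\emph{Inform. Process. Lett.} 39 (1991), 67--71.

\bibitem{TTV}
L.~Trevisan, M.~Tulsiani, and S.~Vadhan.
Regularity, boosting, and efficiently simulating every high-entropy distribution.
In \emph{Proc. 24th IEEE Conference on Computational Complexity}, 2009, 126--136.

\end{thebibliography}

\end{document}
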